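\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE The law of the iterated logarithm for the periodogram: exact limit, optimal projective condition, and mixing without rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract}

\bigskip

For every square integrable stationary ergodic sequence and almost every frequency, we compute the almost sure limsup of the periodogram divided by $\log\log n$. This gives a necessary and sufficient condition for the law of the iterated logarithm. We show that $\sum_k\|\E_0X_k\|_2^2/(k\log\log k)<\infty$ is the optimal projective condition: it is sufficient, and every monotone rate violating it admits a causal white noise for which the limsup is infinite at all frequencies. We also prove that the law holds for every absolutely regular sequence and every $\rho$-mixing sequence with finite variance, with no rate of mixing.

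\section{Introduction}

Let $(X_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence of centered real random variables with finite variance. Its discrete Fourier transform and its periodogram are
\[
S_n(t)=\sum_{k=1}^n e^{ikt}X_k,\qquad I_n(t)=\frac{|S_n(t)|^2}{2\pi n}.
\]
Write $\E_0$ for the conditional expectation given the past. Peligrad and Wu \cite{PW} proved that the regularity condition $\|\E_0X_k\|_2\to0$ suffices for the central limit theorem for $S_n(t)$ at almost every $t$. The limiting variance is given by the spectral density $f$. The almost sure problem was taken up by Cuny, Merlev\`ede and Peligrad \cite{CMP}. Their main theorem gives, for almost every $t$, the compact law of the iterated logarithm, and hence $\limsup_n I_n(t)/\log\log n=f(t)$ a.s., under the condition
\begin{equation}\label{old}
\sum_{k\ge2}\frac{\log k}{k}\|\E_0X_k\|_2^2<\infty .
\end{equation}
Their second theorem replaces \eqref{old} by
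\begin{equation}\label{opt}
\sum_{k\ge3}\frac{\|\E_0X_k\|_2^2}{k\log\log k}<\infty ,
\end{equation}
at the price of a moment of order $x^2\log x/\log\log x$. We know of no weaker published conditions. The closest later work concerns the quenched central limit theorem. Barrera and Peligrad \cite{BP} proved it for $S_n(t)-\E_0S_n(t)$ with no dependence assumption, and Barrera \cite{Ba} showed that this centering cannot be omitted.

We obtain three results. The first is a formula for $\limsup_n I_n(t)/\log\log n$ that needs no assumption on the dependence. The second says that \eqref{opt} alone is sufficient and that it cannot be weakened, whatever polynomial or exponential moments are assumed. In particular regularity is not enough. The third says that under absolute regularity or $\rho$-mixing no rate is needed at all. This contrasts with the results for ordinary partial sums, which impose a rate of mixing (Shao \cite{Sh}, Rio \cite{Rio}). We do not know whether strong mixing without a rate is sufficient.

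The martingale we use is that of \cite{PW}, and the centering is that of \cite{BP}. The counterexample is built from covariance matrices that are flat in time and in frequency, like Golay's complementary sequences, but concentrated at many intermediate scales. The $\rho$-mixing case is the hardest. There we linearize the maximal function in the manner of Kolmogorov, Seliverstov and Plessner, and we bound the best constant in the dual inequality by a small multiple of itself plus a constant. This uses a frequency dependent form of the decomposition of Christ and Kiselev \cite{CK}.

The results are stated in Section \ref{res} and proved in Section \ref{proofs}. Section \ref{ex} gives examples, and the Appendix contains four technical lemmas.

\section{Main results}\label{res}

Let $\theta$ be an ergodic, invertible, bimeasurable, measure preserving map of a countably generated probability space $(\Omega,\mathcal A,\P)$. Let $\F_0\subseteq\theta^{-1}\F_0$ be a $\sigma$-field, and put $\F_k=\theta^{-k}\F_0$, $\E_k=\E(\cdot|\F_k)$ and $P_k=\E_k-\E_{k-1}$. The variable $X_0\in\LL^2$ is real, centered and $\F_0$-measurable, and $X_k=X_0\circ\theta^k$. Every sequence as in the introduction is of this form, with its natural filtration. Let $\lambda$ be the normalized Lebesgue measure on $\T=\mathbb R/2\pi\mathbb Z$.

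By the Carleson--Hunt theorem, the series
\[
D(t)=\sum_{k\ge0}e^{ikt}P_0X_k
\]
converges a.s.\ and in $\LL^2$ for almost every $t$. We put $f(t)=\E|D(t)|^2/2\pi$. This is the spectral density of $(X_k-\E(X_k|\bigcap_n\F_n))_k$, hence of $(X_k)$ when $\|\E_0X_k\|_2\to0$. Let
\[
a_n=\sqrt{2\pi n\log\log n},\qquad\text{so that}\qquad \frac{I_n(t)}{\log\log n}=\frac{|S_n(t)|^2}{a_n^2}.
\]
We say that \emph{the LIL holds at $t$} if, almost surely, $(S_n(t)/a_n)_{n\ge3}$ is bounded and its set of limit points is $\{z\in\mathbb C:|z|^2\le f(t)\}$. This is the conclusion of \cite[Theorem 1]{CMP}.

For a sequence $m=(m_r)_{r\ge2}$ in $[-\infty,\infty)$ and $v>0$, define
\[
\Lambda_v(m)=\inf\Big\{c\in\mathbb R:\ \sum_{r\ge2}r^{-(c-m_r)_+^2/v}<\infty\Big\},\qquad \Lambda_0(m)=\limsup_r m_r ,
\]
with $\inf\emptyset=\infty$.

\begin{theorem}\label{exact}
Let $m_r(t)=\max_{2^r\le n<2^{r+1}}|\E_0S_n(t)|/a_n$. For almost every $t$,
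\begin{equation}\label{formula}
\limsup_{n\to\infty}\frac{I_n(t)}{\log\log n}=\Lambda_{f(t)}(m(t))^2\ \ge\ f(t)\qquad\P\text{-a.s.},
\end{equation}
and the following statements are equivalent:
\begin{itemize}
\item[(i)] the LIL holds at $t$;
\item[(ii)] $\limsup_n I_n(t)/\log\log n=f(t)$ a.s.;
\item[(iii)] $\Lambda_{f(t)}(m(t))=\sqrt{f(t)}$ a.s.
\end{itemize}
\end{theorem}

When $f(t)>0$, condition (iii) says that $\sum_r r^{-(1+\epsilon-m_r(t)/\sqrt{f(t)})_+^2}<\infty$ a.s.\ for every $\epsilon>0$. It holds in particular if $\E_0S_n(t)=o(a_n)$ a.s.

The sequence $\|\E_0X_k\|_2$ is nonincreasing. The next theorem therefore determines exactly which rates of decay imply the LIL.

\begin{theorem}\label{sharp}
(a) If $\sum_{k\ge3}(\E_0X_k)^2/(k\log\log k)<\infty$ a.s., and in particular under \eqref{opt}, the LIL holds at almost every $t$.

(b) Let $(\delta_k)_{k\ge1}$ be positive and nonincreasing, with $\sum_{k\ge3}\delta_k/(k\log\log k)=\infty$. There is a centered uncorrelated sequence $X_k=h(\varepsilon_k,\varepsilon_{k-1},\dots)$, with $(\varepsilon_k)$ iid and $\F_0=\sigma(\varepsilon_k,k\le0)$, such that $\E e^{sX_0}<\infty$ for all real $s$, $\|\E_0X_k\|_2^2\le\delta_k$ for all $k\ge1$, and for every $t$
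\[
\limsup_{n\to\infty}\frac{I_n(t)}{\log\log n}=\infty\qquad\P\text{-a.s.}
\]
\end{theorem}

For mixing sequences the threshold disappears. Let $\G_a^b=\sigma(X_k,a\le k\le b)$ and take $\F_0=\G_{-\infty}^0$. Put
\[
\beta(n)=\E\sup_{B\in\G_n^\infty}|\P(B|\F_0)-\P(B)|,\qquad
\rho(n)=\sup_{Y\in\LL^2(\G_n^\infty),\ \E Y=0}\frac{\|\E_0Y\|_2}{\|Y\|_2}.
\]
If either coefficient tends to $0$, the sequence is ergodic and regular \cite{Br}, so $f$ is its spectral density.

\begin{theorem}\label{mix}
Let $(X_k)$ be stationary, centered and square integrable. If $\beta(n)\to0$, or if $\rho(n)\to0$, then the LIL holds at almost every $t$.
\end{theorem}

\section{Proofs}\label{proofs}

The letters $c,C$ denote positive constants that may change from line to line, and $\Phi_n(t)=n^{-1}|\sum_{k=1}^ne^{ikt}|^2$ is the Fej\'er kernel. We use the Carleson--Hunt theorem \cite{Ca,Hu} in the following form: for $1<p<\infty$, the Fourier series of $G\in\LL^p(\lambda)$ converges a.e., and
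\begin{equation}\label{CH}
\Big\|\sup_J\Big|\sum_{k\in J}\widehat G(k)e^{ikt}\Big|\Big\|_{\LL^p(\lambda)}\le C_p\|G\|_{\LL^p(\lambda)},
\end{equation}
where $J$ runs over the intervals of $\mathbb Z$.

\pf{Proof of Theorem \ref{exact}.} Let $M_n(t)=\sum_{j=1}^ne^{ijt}D(t)\circ\theta^j$. We need two propositions.

\begin{proposition}\label{approx}
For almost every $t$, $S_n(t)-\E_0S_n(t)-M_n(t)=o(a_n)$ a.s.
\end{proposition}

\begin{proposition}\label{drift}
Let $(d_j)_{j\ge1}$ be real martingale differences for $(\F_j)$. Assume that $|d_j|\le\eta\circ\theta^j$ with $\eta\in\LL^2$, and that $n^{-1}\sum_{j\le n}d_j^2\to\pi v$ a.s.\ for a constant $v\ge0$. Let $b_n\in[-\infty,\infty)$ be $\F_0$-measurable, and put $m_r=\max_{2^r\le n<2^{r+1}}b_n$. Then
\[
\limsup_n\Big(b_n+a_n^{-1}\sum_{j\le n}d_j\Big)=\Lambda_v(m)\quad\text{a.s.}
\]
\end{proposition}

Fix $t$ as in Proposition \ref{approx} such that $e^{-2it}$ is not one of the countably many eigenvalues of $\theta$, and omit $t$ from the notation. Then $n^{-1}\sum_{j\le n}e^{2ijt}Y\circ\theta^j\to0$ a.s.\ for every integrable $Y$ (see the Appendix of \cite{CMP}). Hence $d_j={\rm Re}(e^{i(jt-\phi)}D\circ\theta^j)$ satisfies the assumptions of Proposition \ref{drift} with $v=f$. It follows that
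\[
\limsup_n{\rm Re}(e^{-i\phi}S_n)/a_n=\Lambda_f(m^\phi),\qquad m_r^\phi=\max_{2^r\le n<2^{r+1}}{\rm Re}(e^{-i\phi}\E_0S_n)/a_n .
\]
Let $\phi$ run over $L\ge3$ equally spaced angles and put $\gamma=\cos(\pi/L)$, so that $\gamma|z|\le\max_\phi{\rm Re}(e^{-i\phi}z)\le|z|$. The map $\Lambda_f$ is monotone, commutes with finite maxima, and satisfies $\Lambda_f(\gamma m)\ge\gamma\Lambda_f(m)$. Thus
\[
\gamma\Lambda_f(m)\le\limsup_n|S_n|/a_n\le\gamma^{-1}\Lambda_f(m).
\]
Letting $L\to\infty$ gives \eqref{formula}; the inequality there holds because $m_r\ge0$. So (ii) and (iii) are equivalent, and (i) implies them.

Assume (ii) and (iii). We must show that each point of the disc is a limit point, and we may suppose $f>0$. Let $\epsilon>0$. Taking $c=\sqrt f+\epsilon/2$ in the definition of $\Lambda_f$ gives $\sum_{r:m_r>\epsilon}1/r<\infty$, so $\sum_{r:m_r\le\epsilon}1/r=\infty$. Let $\mathcal N$ be the union of the blocks $[2^r,2^{r+1})$ with $m_r\le\epsilon$. As in Finkelstein \cite{Fi}, we add a coordinate: with independent iid signs $\varepsilon_j$, put
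\[
V_n=a_n^{-1}\Big(M_n,\sqrt{\pi f}\sum_{j\le n}\varepsilon_j\Big)\in\mathbb R^3 .
\]
Proposition \ref{drift}, with $b_n=0$ on $\mathcal N$ and $-\infty$ elsewhere, gives $\limsup_{n\in\mathcal N}\langle e,V_n\rangle=\sqrt f$ for a countable dense set of unit vectors $e$. Hence the limit set of $(V_n)_{n\in\mathcal N}$ lies in the ball of radius $\sqrt f$ and contains its boundary sphere. By projection, each point of the disc is a limit point of $(M_n/a_n)_{n\in\mathcal N}$. It is therefore within $\epsilon$ of a limit point of $(S_n/a_n)$. Since $\epsilon$ is arbitrary, (i) follows. \fin

\pf{Proof of Proposition \ref{approx}.} For $n\le2^{r-1}$, write
\[
M_n-S_n+\E_0S_n=\sum_{j=1}^n\sum_{k>n}e^{ikt}P_jX_k=R'_{n,r}+R''_{n,r},
\]
where $R'$ contains the terms with $k\le2^r$. It suffices to show that both maxima over $n\le2^{r-1}$ are $o(\sqrt{2^r\log r})$.

Let $\eta_l(t)=\sup_{h\ge l}|\sum_{k\ge h}e^{ikt}P_0X_k|$. By \eqref{CH} and monotonicity, $\|\eta_l(t)\|_2\to0$ for almost every $t$. If $2^{r-1}\ge l$, then $(R''_{n,r})_{n\le2^{r-1}}$ is a martingale whose $j$th difference is bounded by $\eta_l\circ\theta^j$. So Lemma \ref{mart} gives the claim for $R''$.

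For $R'$ we work in $\LL^p(\lambda\otimes\P)$. Let $Q\subset(0,2^r]$ be a dyadic interval of length $2^l$, $1\le l\le r$, with halves $(a,b]$ and $(b,c]$. Let $\mathcal P_Q$ be the operator that applies $\E_b-\E_a$ and keeps the frequencies in $(b,c]$. These operators are uniformly bounded on $\LL^p$ for $1<p<\infty$. The rectangles $(a,b]\times(b,c]$ partition $\{(j,k):1\le j<k\le2^r\}$, so on $\LL^2$ the $\mathcal P_Q$ are mutually orthogonal projections. Put
\[
G_Q=\sum_{b<k\le c}e^{ikt}(\E_b-\E_a)X_k,\qquad T_nG=\E_n\sum_{k>n}\widehat G(k)e^{ikt},\qquad T^*G=\sup_n|T_nG| .
\]
Then $R'_{n,r}=\sum_QT_n\mathcal P_QG_Q$. By \eqref{CH} and Doob's inequality, $T^*$ is bounded on $\LL^p$ for $1<p<\infty$. Moreover $T_n\mathcal P_Q=0$ unless $n\in Q$.

The law of $|G_Q|$ depends only on $l$; let $\gamma_l$ have this law. Then
\begin{equation}\label{energy}
\sum_l2^{-l}\E\gamma_l^2\le\sum_l2^{-l}\sum_{h<2^l}h\|P_0X_h\|_2^2\le2\|X_0\|_2^2 .
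\end{equation}
Split $G_Q=G_Q^{1}+G_Q^{2}+G_Q^{3}$ according as $|G_Q|$ belongs to $[0,2^{r/2}r^{-3}]$, to $A_r=(2^{r/2}r^{-3},2^{r/2}r^3]$, or to $(2^{r/2}r^3,\infty)$. Since $\sup_x\sum_r\one_{A_r}(x)/\log r<\infty$, orthogonality and \eqref{energy} give
\[
\sum_r\frac{\|T^*\sum_Q\mathcal P_QG_Q^2\|_2^2}{2^r\log r}\le C\sum_l2^{-l}\,\E\Big(\gamma_l^2\sum_r\frac{\one_{A_r}(\gamma_l)}{\log r}\Big)<\infty .
\]
So the middle parts contribute $o(\sqrt{2^r\log r})$ a.e. For the other parts, Markov's inequality with $p=4$ and $p=3/2$ gives
\begin{align*}
\sum_{r,Q}(\lambda\otimes\P)\big(T^*\mathcal P_QG_Q^1>2^{r/2}/r\big)&\le C\sum_l2^{-l}\,\E\Big(\gamma_l^4\sum_rr^42^{-r}\one_{\{\gamma_l\le2^{r/2}r^{-3}\}}\Big),\\
\sum_{r,Q}(\lambda\otimes\P)\big(T^*\mathcal P_QG_Q^3>2^{r/2}/r\big)&\le C\sum_l2^{-l}\,\E\Big(\gamma_l^{3/2}\sum_rr^{3/2}2^{r/4}\one_{\{\gamma_l>2^{r/2}r^{3}\}}\Big).
\end{align*}
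Both expectations are at most $C\E\gamma_l^2$, so both sums are finite. For a given $n$, only $r$ intervals $Q$ contribute. By the Borel--Cantelli lemma these parts are eventually at most $2\cdot2^{r/2}$. \fin

\pf{Proof of Proposition \ref{drift}.} Let $d_j'=(I-\E_{j-1})(d_j\one_{\{|d_j|\le\sqrt j\}})$. Since $\eta\in\LL^2$,
\[
\sum_jj^{-1/2}\E|d_j-d_j'|<\infty\qquad\text{and}\qquad\sum_jj^{-2}\E d_j'^4<\infty .
\]
By Kronecker's lemma $\sum_{j\le n}|d_j-d'_j|=o(\sqrt n)$ a.s., so we may replace $d_j$ by $d_j'$. We now work under the conditional law given $\F_0$, for which $(b_n)$ is deterministic.

By the Skorokhod embedding \cite[Theorem 14.16]{Ka}, $\sum_{j\le n}d'_j=B(T_n)$ for a Brownian motion $B$. Here $T_j-T_{j-1}$ and $d_j'^2$ have the same conditional mean, and $\E(T_j-T_{j-1})^2\le4\E d_j'^4$. The strong law for martingales gives $T_n-\sum_{j\le n}d_j'^2=o(n)$, so $T_n/n\to\pi v$. By Strassen's theorem \cite{St}, $B(T_n)-B(\pi vn)=o(a_n)$. This settles the case $v=0$. By scaling, it remains to show that
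\[
\limsup_n(b_n+B(n)/\alpha_n)=\Lambda_1(m),\qquad\alpha_n=\sqrt{2n\log\log n}.
\]

Let $\epsilon>0$. Cut $[2^r,2^{r+1})$ into a large fixed number of equal pieces and use the reflection principle. This gives, uniformly in $x\in[0,2]$,
\[
\P\Big(\max_{2^r\le n<2^{r+1}}B(n)/\alpha_n>x+\epsilon\Big)\le C_\epsilon r^{-x^2}.
\]
If the series defining $\Lambda_1$ converges at $c$, then $c>m_r$ for large $r$. Taking $x=\min(c-m_r,2)$ shows that the limsup is at most $c+\epsilon$.

Suppose that the series diverges at $c$, and put $x_r=(c-m_r)_+$. For any $L$, the series still diverges over those $r$ in some residue class modulo $L$ for which $x_r\le2$. Let $n_r$ attain $m_r$. Along this class the variables $(B(n_r)-B(2^{r+1-L}))/\alpha_{n_r}$ are independent. For large $L$ and $r$, they are at least $x_r-\epsilon$ with probability at least $r^{-x_r^2}/2$, and so this happens infinitely often. Also $|B(2^{r+1-L})|\le\epsilon\alpha_{n_r}$ eventually. Hence the limsup is at least $c-2\epsilon$. \fin

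\pf{Proof of Theorem \ref{sharp}.} Under the assumption of (a), Carleson's theorem shows that $\sum_ke^{ikt}\E_0X_k/a_k$ converges for almost every $(t,\omega)$. By Kronecker's lemma $\E_0S_n(t)=o(a_n)$, and Theorem \ref{exact} applies.

Part (b) rests on a deterministic construction. Let $\Sigma$ be a positive semidefinite Hermitian matrix indexed by $[0,2^b)$. For $0\le l\le b$, let $J_l(m)$ be the interval $[a2^l,(a+1)2^l)$ containing $m$, and put
\[
v_l(m,t)=2^{-l}\sum_{k,k'\in J_l(m)}\Sigma(k,k')e^{i(k-k')t}.
\]
Call $\Sigma$ \emph{flat} if $v_0\equiv v_b\equiv1$. Say that $(m,t)$ is an \emph{$h$-peak} if, for some $l<b$, the binary digit of $m$ of weight $2^l$ is $0$ and $v_l(m+2^l,t)\ge h$. We give $[0,2^b)\times\T$ its uniform probability.

\begin{lemma}\label{design}
For each $d\ge0$ there is a flat matrix $\Sigma_d$ of size $L_d=2^{b_d}$, with $2^d\le b_d\le C2^d$, and a set $G_d$ of $c4^d$-peaks of probability at least $c2^{-d}$.
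\end{lemma}

\noindent\textbf{Proof.} We construct sets $G_d$ of $h_d$-peaks, of probability $p_d$, that depend on $t$ only through the first $b_d$ binary digits of $t/2\pi$. Start with $b_0=1$, the identity matrix, $G_0=\{0\}\times\T$, $h_0=1$ and $p_0=1/2$.

Given stage $d$, let $g=2d+8$ and $b'=g+b_d+2$. Write $m<2^{b'}$ as $x+2^gy+2^{g+b_d}z$, with $x<2^g$, $y<2^{b_d}$ and $z<4$. Let $A_z=[\pi z/2,\pi(z+1)/2)$, and define the positive semidefinite matrix
\[
\Sigma'(m,m')=4\,\widehat{\one_{A_z}}(x-x')\,\Sigma_d(y,y')\,\one_{\{z=z'\}}.
\]
Its diagonal entries equal $1$, and
\[
v'_{g+l}(m,t)=4(\Phi_{2^g}*\one_{A_z})(t)\,v_l(y,2^gt)\qquad(0\le l\le b_d).
\]
Averaging the case $l=b_d$ over $z$ shows that $\Sigma'$ is flat. Remove from $A_z$ an arc of measure $2^{-d-4}$ at each end, to get $A_z^\circ$. On $A_z^\circ$ we have $\Phi_{2^g}*\one_{A_z}\ge1-2^{-d-5}$. Therefore
\[
G'=\{(m,t):t\in A_z^\circ,\ (y,2^gt)\in G_d\}
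\]
consists of $h_{d+1}$-peaks, where $h_{d+1}=4(1-2^{-d-5})h_d$. By independence of binary digits, its probability is $p'=\frac14(1-2^{-d-1})p_d$.

Now let $\Sigma_{d+1}=\Sigma'\otimes\Sigma'$, with $b_{d+1}=2b'$ and $m=m_1+2^{b'}m_2$. By flatness, for $l\le b'$ its functions of indices $l$ and $b'+l$ are $v'_l(m_1,t)$ and $v'_l(m_2,2^{b'}t)$. So $\Sigma_{d+1}$ is flat. Take for $G_{d+1}$ the union of the independent events $\{(m_1,t)\in G'\}$ and $\{(m_2,2^{b'}t)\in G'\}$. Then $p_{d+1}=2p'-p'^2$. This gives $p_d\le2^{-d-1}$ and $p_{d+1}\ge\frac12(1-2^{-d-1})^2p_d$. The recursions for $b_d$, $h_d$ and $p_d$ yield the lemma. \fin

\step{Choice of the weights.} For $d\ge1$ put
\[
\delta'_d=\min(\delta_{L_d},d2^{-d}),\qquad\epsilon_d=\delta'_d-\delta'_{d+1},\qquad x_d=2^d\epsilon_d/d\in[0,1].
\]
Since $\sum_{L_d\le k<L_{d+1}}1/(k\log\log k)\le C2^d/d$, the assumption gives $\sum_d2^d\delta'_d/d=\infty$. Since $\delta'_d=\sum_{d'\ge d}\epsilon_{d'}$, it follows that $\sum_dx_d=\infty$. Let
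\[
w_d=1+x_1+\dots+x_d,\qquad q_d=x_d/w_d,\qquad\alpha_d^2=w_d\,d\,4^{-d}.
\]
Then $w_d\to\infty$, $\sum_dq_d=\infty$, $(\alpha_d)$ is bounded, and $\alpha_d^2q_d2^d=\epsilon_d$.

\step{The process.} Let $\varepsilon_k=(\zeta_{k,d},\vartheta_{k,d},\gamma_{k,d})_{d\ge1}$, all entries being independent. Here $\zeta_{k,d}$ is Bernoulli with mean $q_d2^d/L_d$, $\vartheta_{k,d}$ is uniform on $\T$, and $\gamma_{k,d}$ is a circular complex Gaussian vector with covariance $\Sigma_d$. Define
\[
X_k=\sum_{d\ge1}\alpha_d\sum_{m=0}^{L_d-1}\zeta_{k-m,d}\,{\rm Re}\big(e^{-im\vartheta_{k-m,d}}\gamma_{k-m,d}(m)\big).
\]
The summands are independent and centered, and level $d$ has variance $\epsilon_d/2$. Hence $\|\E_0X_k\|_2^2\le\sum_{d:L_d>k}\epsilon_d\le\delta_k$. Averaging over the $\vartheta$'s shows that the $X_k$ are uncorrelated. Given all the $\zeta$'s and $\vartheta$'s, the process is centered Gaussian. The conditional variance $V$ of $X_0$ satisfies
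\[
\E e^{sV}\le\exp\Big(\sum_dq_d2^d(e^{s\alpha_d^2}-1)\Big)<\infty\qquad(s>0),
\]
so $X_0$ has all exponential moments.

\step{Divergence.} Fix $t$. Let $\mathcal E_d$ be the event that for some $0\le m<L_d$ we have $\zeta_{-m,d}=1$ and $(m,t-\vartheta_{-m,d})\in G_d$. These events are independent and $\P(\mathcal E_d)\ge1-e^{-cq_d}$. So infinitely many of them occur.

On $\mathcal E_d$, take $l$ from the definition of a peak and let $J=J_l(m+2^l)-m$. Then $J\subset[1,2^{l+1}]$. Given the $\zeta$'s and $\vartheta$'s, the second moment of $\sum_{k\in J}e^{ikt}X_k$ is at least that of the contribution of $\gamma_{-m,d}$. By circularity, this is at least
\[
\tfrac14\alpha_d^2\,2^l\,v_l(m+2^l,t-\vartheta_{-m,d})\ge c\,w_d\,d\,2^l .
\]
So for some $n\le L_d$ the conditional variance of $S_n(t)$ is at least $c\,w_d\,d\,n$. Such $n$ must tend to infinity with $d$, and $\log\log L_d\le Cd$. Thus, conditionally, $(S_n(t)/a_n)$ is a Gaussian sequence with unbounded variances. It is therefore a.s.\ unbounded. \fin

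\pf{Proof of Theorem \ref{mix}: absolute regularity.} For almost every $t$ we have $\E|S_n(t)|^2=O(n)$ by the Fej\'er--Lebesgue theorem, and $\E_0|S_n(t)-\E_0S_n(t)|^2=O(n)$ a.s.\ by \cite[Theorem 1]{BP}. Fix such a $t$. The variables $\Delta_q=\sup_{B\in\G_q^\infty}|\P(B|\F_0)-\P(B)|$ decrease to $0$ a.s. For fixed $q$ and $\epsilon>0$,
\[
\limsup_n\P(|S_n-S_q|>\epsilon a_n\,|\,\F_0)\le\Delta_q .
\]
Hence, for almost every past, both $S_n/a_n$ and $(S_n-\E_0S_n)/a_n$ tend to $0$ in conditional probability. Their difference is determined by the past, so $\E_0S_n=o(a_n)$ a.s. Theorem \ref{exact} applies. \fin

\pf{Proof of Theorem \ref{mix}: $\rho$-mixing.} Let $H$ be the space of centered complex variables in $\LL^2$, and let $UY=Y\circ\theta$. Write the spectral decomposition of $U$ as $\int e^{-it}d\Pi(t)$. Put $\phi(U)=\int\phi\,d\Pi$, $\Pi_E=\one_E(U)$ and $\nu_Y(E)=\|\Pi_EY\|_2^2$. For $Y\in H$ and intervals $J\subset\mathbb Z$, define
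\begin{gather*}
S_J(Y,t)=\sum_{k\in J}e^{ikt}U^kY,\qquad S_n^*=\max_{J\subset[1,n]}|S_J|,\qquad W_r=\frac{S^*_{2^r}}{\sqrt{2^r\log r}},\\
\sigma_n(Y,t)=n^{-1/2}\|S_{[1,n]}(Y,t)\|_2,\qquad\Gamma_n(Y,t)=n^{-1/2}\|S_n^*(Y,t)\|_4 .
\end{gather*}
Then $\sigma_n^2=\Phi_n*\nu_Y$, so $\|\sigma_n\|_{\LL^2(\lambda)}=\|Y\|_2$. By \eqref{CH},
\begin{equation}\label{CHW}
\int\E W_r(Y,t)^2\,d\lambda\le C\|Y\|_2^2/\log r .
\end{equation}

We group the dyadic scales into \emph{levels}. Let $r_2=3$, $r_{j+1}=r_j+\lceil\log_2j\rceil$ and $n_j=2^{r_j}$. Level $j$ is the set of integers $\RR_j=(r_j,r_{j+1}]$. Thus $j\le n_{j+1}/n_j\le2j$, and for $r\in\RR_j$ both $\log r$ and $\#\RR_j$ are of order $\log j$. Let $\D_j$ be generated by the partition of $[0,2\pi)$ into $n_{j+2}$ equal arcs. For $r\in\RR_j$, let $t_r$ be the left endpoint of the arc of $\D_j$ containing $t$. Summation by parts gives
\begin{equation}\label{abel}
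|S_J(Y,t_r)-S_J(Y,t)|\le Cj^{-1}S^*_{2^r}(Y,t)\qquad(J\subset[1,2^r]).
\end{equation}

A \emph{test family} is a finite collection $(g_r,J_r,p_r)_r$ with the following properties.
\begin{itemize}
\item $g_r(t,\omega)$ is complex with $|g_r|\le1$, and $J_r(t,\omega)$ is a subinterval of $[1,2^r]$. Both are measurable for $\mathcal B(\T)\otimes\G_{-2^r}^{2^{r+1}}$.
\item $p_r(t)$ is $\D_j$-measurable for $r\in\RR_j$, $\E|g_r(t)|\le p_r(t)$, and $\sum_rp_r(t)\le2$.
\end{itemize}
Its \emph{mass} is $\mu=\int\sum_rp_r\,d\lambda$. It defines the linear forms
\[
\ell_r(Y)=(2^r\log r)^{-1/2}\int\E\big(g_rS_{J_r}(Y,t)\big)\,d\lambda,\qquad\ell=\sum_r\ell_r .
\]

\begin{proposition}\label{test}
If $\rho(n)\to0$, there are $j_0$ and $C$ such that $|\ell(Y)|\le C\|Y\|_2$ for all $Y\in H$ and all test families whose levels are at least $j_0$.
\end{proposition}

We first deduce the theorem. By Theorem \ref{exact}, it suffices to rule out that, for some $\epsilon>0$, the inequality $\limsup_n|S_n(t)|/a_n>\sqrt{f(t)}+3\epsilon$ holds on a set of $\lambda\otimes\P$-measure at least $3\epsilon$. Suppose that it does. Choose $h\ge0$, measurable for some $\D_j$, with $\|h-\sqrt f\|_{\LL^1(\lambda)}\le\epsilon^2$. Put
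\[
V_r(Y,t)=\max_{2^{r-1}<n\le2^r}|S_{[1,n]}(Y,t)|/a_n .
\]
By \eqref{CHW} and \eqref{abel}, $\sum_r|V_r(X_0,t_r)-V_r(X_0,t)|^2$ is $\lambda\otimes\P$-integrable.

Let $Z=\E_{-s}X_0$. Theorem \ref{sharp}(a) applies to $X_0-Z$, and the spectral density $f'$ of this variable satisfies $\|\sqrt{f'}-\sqrt f\|_{\LL^2(\lambda)}\le\|Z\|_2$. Since $X_0-Z$ is a finite sum of martingale differences, Lemma \ref{mart} shows that $\sup_rV_r(X_0-Z,t)$ is $\lambda\otimes\P$-integrable. So $\sup_{r\ge r'}V_r(X_0-Z,t)\to\sqrt{f'}$ in $\LL^1(\lambda\otimes\P)$ as $r'\to\infty$.

Let $A_r(t)$ be the event that $r$ is the first index in $[r',r'']$ with $V_r(X_0,t_r)>h(t)+\epsilon$. Given a large $r'$, choose $r''$ so that $A=\bigcup_rA_r$ has $\lambda\otimes\P$-measure at least $3\epsilon/2$. Take $p_r(t)=\P(A_r(t))$. Take $J_r=[1,n]$, where $n$ attains $V_r(X_0,t)$, and let $g_r$ be $\one_{A_r}\sqrt{2^r\log r}/a_n$ times the phase that makes $g_rS_n(t)\ge0$. This is a test family. From $\ell(X_0)=\ell(X_0-Z)+\ell(Z)$ we get, as $r'\to\infty$,
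\[
\int\E\one_A\,(h+\epsilon)\,d\lambda\le\int\E\one_A\sqrt{f'}\,d\lambda+C\|Z\|_2+o(1).
\]
Thus $3\epsilon^2/2\le\epsilon^2+C\|\E_{-s}X_0\|_2$, which is false for large $s$. \fin

\pf{Proof of Proposition \ref{test}.} We choose, in this order, a large absolute integer $N$ divisible by $4$, a small $\varrho\in(0,\kappa]$ with $\kappa$ as in Lemma \ref{moments}, and a large $j_0$ with $\rho(n_{j_0})\le\varrho$. We consider levels in $[j_0,j_1]$, where $j_1$ is arbitrary. The constants $C$ may depend on $N$, but not on $\varrho$, $j_0$ or $j_1$.

A quantity attached to level $j$ is \emph{negligible} if it is at most $Cj^{-10}$; for a function, this refers to its $\LL^1$ norm. For a power of two $s\ge n_{j_0}$, we call $Y\in H$ \emph{$s$-local} if it is $\G_{-s}^s$-measurable. We call it \emph{$(j,A)$-local} if it is $s$-local for $s=n_{j+A}$ and $\|\Gamma_s(Y,\cdot)\|_{\LL^2(\lambda)}\le j^A$. In that case $\|Y\|_2\le j^A$. Also, by Lemma \ref{moments}(a), $\|\Gamma_n(Y,\cdot)\|_{\LL^2(\lambda)}\le Cj^A$ for all powers of two $n\ge s$. In particular $Y$ is $(j,A')$-local for integers $A'>A$.

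\step{Step 1: The best constant.} On $H$ we have $\ell_r=\langle\cdot,u_r\rangle$, where $u_r$ is obtained by centering
\[
(2^r\log r)^{-1/2}\sum_{k=1}^{2^r}U^{-k}\int e^{-ikt}\,\overline{g_r}\,\one_{\{k\in J_r\}}\,d\lambda(t).
\]
Put $v_j=\sum_{r\in\RR_j}u_r$ and $q_j=\sum_{r\in\RR_j}p_r$. Then $v_j$ is $2n_{j+1}$-local, and
\begin{equation}\label{vj}
\|v_j\|_2^2\le C\int q_j\,d\lambda,\qquad|S_J(v_j,t')|\le j^2n_j^{-1/2}(n_{j+1}+|J|).
\end{equation}
The first bound follows from \eqref{CHW} and the Cauchy--Schwarz inequality. For the second, group the terms of $S_J(u_r,t')$ according to the power of $U$. There are at most $2^r+|J|$ powers. Each is applied to the integral of $\overline{g_r}$ times a geometric sum of modulus at most $C\min(2^r,|t-t'|^{-1})$, and this integral is at most $Cr$.

Let $F$ be the least constant such that
\[
\Big\|\sum_j\chi_j(U)v_j\Big\|_2\le F\mu^{1/4}
\]
for all test families whose levels lie in $[j_0,j_1]$ and in one residue class modulo $N$, and for all $\D_{j-N}$-measurable functions $\chi_j$ with $|\chi_j|\le1$. By \eqref{vj}, $F<\infty$. For an arbitrary family with levels in $[j_0,j_1]$, the norm of $\ell$ is at most $NF\mu^{1/4}$. Put $K=1+\varrho F$. We shall prove that
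\begin{equation}\label{boot}
F^2\le CK(1+F).
\end{equation}
For small $\varrho$ this bounds $F$ independently of $j_1$, and the proposition follows.

\step{Step 2: Local variables.} For a $(j,150)$-local variable $Y$, let
\[
\Theta_j(Y,t)=\min\Big\{x\ge0:\sum_{r_{j+150}\le r\le r_{j_1+1}}\P(W_r(Y,t)>x)\le\kappa\Big\}.
\]
Consider finitely many $(j_\alpha,150)$-local variables $Y_\alpha$, and disjoint sets $E_\alpha\in\D_{j_\alpha+149}$ with union $E$. We claim that
\begin{equation}\label{resp}
\sum_\alpha\int_{E_\alpha}\Theta_{j_\alpha}(Y_\alpha,t)\,d\lambda\le CK\lambda(E)^{1/4}\,\mathcal Y,\qquad\mathcal Y^2=\sum_\alpha\big(\|Y_\alpha\|_2+j_\alpha^{-10}\big)^2 .
\end{equation}

Write $\Theta(t)=\Theta_{j_\alpha}(Y_\alpha,t)$ on $E_\alpha$, and fix $x>0$. For $t\in E_\alpha$, go through the events $\{W_r(Y_\alpha,t_r)>2x\}$, $r_{j_\alpha+150}\le r\le r_{j_1+1}$, in increasing order of $r$. Keep each one as long as the probabilities of the earlier ones sum to at most $\kappa$, and let $p_r(t)$ be its probability. On a kept event choose $J_r$, and $g_r$ of modulus one, so that $g_rS_{J_r}(Y_\alpha,t)=S^*_{2^r}(Y_\alpha,t)$. Elsewhere put $g_r=0$. This is a test family; let $\mu$ be its mass. Let $\ell^\alpha$ and $\mu_\alpha$ refer to its restriction to $E_\alpha$. By \eqref{abel}, $W_r$ changes by a factor of at most $2$ between $t$ and $t_r$. Hence
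\[
\kappa\,\lambda(\Theta>4x)\le\mu\qquad\text{and}\qquad x\mu\le\sum_\alpha\ell^\alpha(Y_\alpha).
\]
Lemma \ref{gauss} gives $Z_\alpha\in H$ with $\|Z_\alpha\|_2\le\varrho\|Y_\alpha\|_2$ and
\[
|\ell^\alpha(Y_\alpha-Z_\alpha)|\le C(\|Y_\alpha\|_2+j_\alpha^{-10})\mu_\alpha^{1/2}.
\]
For any choice of signs, $\sum_\alpha\pm\ell^\alpha$ comes from a test family of mass $\mu$. Averaging over the signs gives $\sum_\alpha\|\ell^\alpha\|^2\le N^2F^2\mu^{1/2}$. Therefore $x\mu\le CK\mathcal Y\mu^{1/4}$, and so $\lambda(\Theta>4x)\le C(K\mathcal Y/x)^{4/3}$. Integrating the minimum of this bound and $\lambda(E)$ over $x$ proves \eqref{resp}.

\step{Step 3: Reduction to a bilinear sum.} Fix a family of mass $\mu>0$ and functions $\chi_j$ as in the definition of $F$. By \eqref{vj}, the levels $j\le\mu^{-1/2}$ contribute at most $C\mu^{1/4}$ to the norm. From now on $j$ runs over the other levels of the residue class in $[j_0,j_1]$. Consequently $Cj^4$ negligible terms per level have a total of at most $C\mu^{1/2}$.

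Let $L=n_{j-N/2}$, $\tilde\chi_j=\Phi_L*\chi_j$ and $y_j=\tilde\chi_j(U)v_j$. By \eqref{vj}, $\sigma^2_{n_{j+1}}(v_j,t)\le Cj^5$. So $\nu_{v_j}(I)\le Cj^5\lambda(I)$ for arcs $I$ of length at least $1/n_{j+1}$. At distance $\delta$ from the endpoints of the arcs of $\D_{j-N}$, we have $|\chi_j-\tilde\chi_j|\le C\min(1,1/(L\delta))$. Hence
\[
\|y_j-\chi_j(U)v_j\|_2^2\le Cj^5n_{j-N+2}/L,
\]
and the norm on the left is negligible. Suppose that, for each $j$, the sets $E_{j,a}\in\D_{j-N}$ are disjoint as $a$ varies. Apply the definition of $F$ to the functions $\chi_j\sum_a\pm\one_{E_{j,a}}$ and average over the signs. This gives
\begin{equation}\label{uncond}
\sum_a\Big\|\sum_j\Pi_{E_{j,a}}y_j\Big\|_2^2\le C(1+F)^2\mu^{1/2}.
\end{equation}

Write $y_{(i,j]}$, $y_{(i,j)}$ and $y_{<j}$ for sums over the indicated levels. The variable $y_j$ is $n_{j+2}$-local, and $\|\Gamma_{n_{j+2}}(y_j,\cdot)\|_{\LL^2(\lambda)}\le j^5$ by \eqref{vj} and Lemma \ref{filter}. So every $y_{(i,j]}$ is $(j,7)$-local. We have
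\[
\langle y_{<j},y_j\rangle=\sum_{r\in\RR_j}\ell_r\big(\overline{\tilde\chi_j}(U)y_{<j}\big).
\]
By Lemma \ref{filter}, the operator $\overline{\tilde\chi_j}(U)$ may be replaced inside the integrals by the scalar $\overline{\tilde\chi_j}(t)$, with a negligible error. Thus
\begin{equation}\label{TT}
\Big\|\sum_jy_j\Big\|_2^2\le C\mu^{1/2}+2B,\qquad B=\sum_j\sum_{r\in\RR_j}\int\E\big(|g_r|W_r(y_{<j},t)\big)\,d\lambda .
\end{equation}
To obtain \eqref{boot}, it remains to show that $B\le CK(1+F)\mu^{1/2}$.

\step{Step 4: Stopping times in frequency.} Put
\[
\Delta_j(t)=\tfrac14(q_j(t)+j^{-3}),\qquad c_j(t)=\sum_{i\le j}\Delta_i(t)<1 .
\]
Then $c_j$ is $\D_j$-measurable and $\int c_j\,d\lambda\le C\mu$. For $m\ge0$ and $a\ge1$, let $\tau_{m,a}(t)$ be the first level $j$ with $c_j(t)\ge a2^{-m}$, or $\infty$ if there is none. Let $\tau_{m,0}$ be the first level minus $N$; there we set $c=0$.

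Fix $t$ and $j$. Let $a(m)=\lfloor2^mc_{j-N}(t)\rfloor$, so that $\tau_{m,a(m)}<j\le\tau_{m,a(m)+1}$. Let $m^*=m^*(j,t)$ be the largest $m$ with $\Delta_j(t)\le2^{-m}$. Since $\tau_{m-1,a}=\tau_{m,2a}$, telescoping gives
\begin{equation}\label{CKdec}
y_{<j}=\sum_{\substack{1\le m\le m^*\\ a(m)\text{ odd}}}y_{(\tau_{m,a(m)-1},\,\tau_{m,a(m)}]}\ +\ y_{(\tau_{m^*,a(m^*)},\,j)} .
\end{equation}
As $W_r$ is subadditive, $B\le B_1+B_2$, where $B_1$ comes from the sum in \eqref{CKdec} and $B_2$ from the last term.

\step{Step 5: The bound for $B_1$.} Fix $m,a$ and $i<j$, and put
\[
E=\{\tau_{m,a-1}=i,\ \tau_{m,a}=j\}\in\D_j,\qquad Y=y_{(i,j]}.
\]
For $t\in E$, this term is used only by levels $j'\in(j,\tau_{m,a+1}]$ with $\Delta_{j'}\le2^{-m}$. For these levels $\sum q_{j'}(t)\le8\cdot2^{-m}$. If there is such a level, then $\Delta_{j+N}\le2^{-m}$, so $2^m\le Cj^3$. Hence only $Cj^4$ triples $(m,a,i)$ matter for each $j$.

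We now localize $Y$ to the frequencies in $E$. Remove from $E$ the arcs of $\D_{j+70}$ adjacent to an endpoint of an arc of $\D_j$, and call the rest $E^-$. Then $\lambda(E\setminus E^-)\le2j^{-70}$. Let $\phi=\Phi_{n_{j+142}}*\one_{E^-}$ and $\tilde Y=\phi(U)Y$. We have $0\le\phi\le1$, $\phi\ge1/4$ on $E^-$, and $\phi\le Cj^{-70}$ outside $E$. Hence
\[
\|\tilde Y\|_2\le\|\Pi_EY\|_2+j^{-10}.
\]
By Lemma \ref{filter}, $\tilde Y$ is $(j,150)$-local. By the same lemma, $W_r(Y,t)\le4W_r(\tilde Y,t)$ on $E^-$, up to errors whose sum over $r>r_{j+N}$ is negligible. By Lemma \ref{moments}(b), the contribution of $(m,a,i,j)$ to $B_1$ is therefore at most
\[
C2^{-3m/4}\int_{E^-}\Theta_j(\tilde Y,t)\,d\lambda+C\int_{E\setminus E^-}\Theta_j(Y,t)\,d\lambda+Cj^{-10}.
\]
By \eqref{resp}, the second integral is at most $CKj^{7-70/4}\le CKj^{-10}$.

For fixed $(m,a)$, the sets $E$ are disjoint subsets of $E_{m,a}=\{\tau_{m,a}<\infty\}$. Moreover $\Pi_EY=\Pi_EZ_{m,a}$, where
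\[
Z_{m,a}=\sum_l\Pi_{\{\tau_{m,a-1}<l\le\tau_{m,a}\}}y_l .
\]
So \eqref{resp}, applied to all pairs $(i,j)$ at once, yields
\[
B_1\le CK\sum_m2^{-3m/4}\sum_{1\le a<2^m}\lambda(E_{m,a})^{1/4}\|Z_{m,a}\|_2+CK\mu^{1/2}.
\]
We have $\sum_a\lambda(E_{m,a})\le C2^m\mu$, and hence $\sum_a\lambda(E_{m,a})^{1/2}\le C2^m\mu^{1/2}$. By \eqref{uncond} and the Cauchy--Schwarz inequality, the inner sum is at most $C2^{m/2}(1+F)\mu^{1/2}$. Therefore $B_1\le CK(1+F)\mu^{1/2}$.

\step{Step 6: The bound for $B_2$.} For a level $j$, let $I(t)$ be the arc of $\D_{j-N}$ containing $t$. Put
\[
\bar\sigma_j(Y,t)^2=\max\{\nu_Y(I')/\lambda(I'):\ I'\in\D_j\text{ an arc},\ t\in I'\subset I(t)\}.
\]
Let $Y=y_{(i,j)}$, and let $k\in[n_{j-N/2},n_{j+1}]$ be a power of two. In $\sigma_k^2=\Phi_k*\nu_Y$, the integral over $I(t)$ is at most $C\bar\sigma_j^2$. The square root of the remaining integral is negligible. Indeed, let $\delta=1/n_{j-3N/4}$. The set of $t$ within $\delta$ of the boundary of $I(t)$ has measure at most $n_{j-N+2}\delta$, and on it we use $\|\sigma_k\|_{\LL^2(\lambda)}\le j^7$. Off this set the remaining integral has $\LL^1(\lambda)$ norm at most $Cj^{14}/(k\delta)$. Now H\"older's inequality and Lemma \ref{moments}(a), with $s=n_{j-N/2}$, give
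\[
\sum_{r\in\RR_j}\E\big(|g_r|W_r(Y,t)\big)\le\sum_{r\in\RR_j}\frac{p_r^{3/4}\,\Gamma_{2^r}}{\sqrt{\log r}}\le Cq_j(t)^{3/4}\bar\sigma_j(Y,t)+\text{negligible}.
\]

At most three levels $j\in(\tau_{m,a},\tau_{m,a+1}]$ have $m^*(j,t)=m$, and they satisfy $q_j\le4\cdot2^{-m}$. Let $O_{m,a}(t)$ be the maximum of $\bar\sigma_j(y_{(\tau_{m,a},j)},t)$ over these levels, or $0$ if there are none. Then
\begin{equation}\label{B2}
B_2\le C\mu^{1/2}+C\sum_m2^{-3m/4}\sum_a\int O_{m,a}\,d\lambda,\qquad\sum_a\lambda(O_{m,a}>0)\le C2^m\mu .
\end{equation}

Fix $m$ and $x>0$. Let $T_a(t)$ be the first level $j\in(\tau_{m,a},\tau_{m,a+1}]$ with $\bar\sigma_j(y_{(\tau_{m,a},j)},t)>x$, or $\infty$ if there is none. Put
\[
Z_a=\sum_j\Pi_{\{\tau_{m,a}<j\le\min(T_a,\tau_{m,a+1})\}}y_j .
\]
The sets appearing here belong to $\D_{j-N}$ and are disjoint in $a$, so \eqref{uncond} applies. Let $I$ be an arc of $\D_{j-N}$ such that $E=I\cap\{T_a=j\}$ is not empty. The variable $Y=y_{(\tau_{m,a},j)}$ is the same throughout $I$, and $E$ is a union of arcs $I'$ with $\nu_Y(I')>x^2\lambda(I')$. Extracting a subcover of multiplicity at most two gives
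\[
x^2\lambda(E)\le2\|\Pi_EY\|_2^2=2\|\Pi_E(Z_a-y_j)\|_2^2 .
\]
Summing over $I$, $j$ and $a$, we obtain
\[
x^2\sum_a\lambda(O_{m,a}>x)\le4\sum_a\|Z_a\|_2^2+4\sum_j\|y_j\|_2^2\le C(1+F)^2\mu^{1/2}.
\]
With the second part of \eqref{B2}, this gives $\sum_a\int O_{m,a}\,d\lambda\le C2^{m/2}(1+F)\mu^{3/4}$. Hence $B_2\le C(1+F)\mu^{1/2}$. By \eqref{TT}, the inequality \eqref{boot} follows. \fin

\section{Examples}\label{ex}

\subsection{Markov chains}

A stationary aperiodic Harris recurrent Markov chain $(\xi_k)$ is absolutely regular \cite{Br}. By Theorem \ref{mix}, the LIL holds at almost every frequency for $X_k=h(\xi_k)$, for every centered square integrable $h$. No moment of the return times beyond the first is needed, and the chain need not be reversible.

\subsection{Functions of Gaussian sequences}

By a theorem of Kolmogorov and Rozanov, a strongly mixing stationary Gaussian sequence $(\xi_k)$ is $\rho$-mixing (see \cite{Br}). This includes all Gaussian sequences with a continuous positive spectral density. Theorem \ref{mix} then applies to every centered square integrable $X_k=h(\xi_{k-q},\dots,\xi_k)$.

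\subsection{Functions of linear processes}

For a regular sequence, \eqref{opt} is equivalent to
\[
\sum_{k\ge3}\frac{\log k}{\log\log k}\|P_0X_k\|_2^2<\infty,
\]
whereas \eqref{old} requires the weight $(\log k)^2$. Let $X_k$ be obtained by centering $h(\sum_{l\ge0}c_l\varepsilon_{k-l})$. Here the $\varepsilon_k$ are iid, centered and square integrable, and $h$ is H\"older of order $\gamma\in(0,1]$. Then $\|P_0X_k\|_2\le C|c_k|^\gamma$. So the LIL holds at almost every frequency as soon as $\sum_{k\ge3}|c_k|^{2\gamma}\log k/\log\log k<\infty$.

\section{Appendix}

\subsection{A martingale inequality}

\begin{lemma}\label{mart}
Let $(\xi_j)$ be square integrable complex martingale differences, and let $V_n=\sum_{j\le n}(|\xi_j|^2+\E_{j-1}|\xi_j|^2)$. Then
\begin{equation}\label{exp}
\P\Big(\max_{k\le n}\Big|\sum_{j\le k}\xi_j\Big|>x,\ V_n\le v\Big)\le4e^{-x^2/4v}.
\end{equation}
Suppose that, for each $r\ge2$, $(\xi_{j,r})_{j\le2^r}$ are martingale differences for a stationary filtration, with $|\xi_{j,r}|\le\eta\circ\theta^j$. Then $\zeta_r=(2^r\log r)^{-1/2}\max_{k\le2^r}|\sum_{j\le k}\xi_{j,r}|$ satisfies $\limsup_r\zeta_r\le4\|\eta\|_2$ a.s.\ and $\E\sup_r\zeta_r\le C\|\eta\|_2$.
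\end{lemma}

\noindent\textbf{Proof.} The inequality \eqref{exp} is known; see Delyon \cite{De}. For real differences, $e^{u-u^2/2}\le1+u+u^2/2$ shows that $\exp(s\sum_{j\le n}\xi_j-s^2V_n/2)$ is a supermartingale. Applying this to the real and imaginary parts gives \eqref{exp}.

For the rest, let $\|\eta\|_2=1$. By the ergodic theorem, $V_{2^r}\le3\cdot2^r$ eventually, so the Borel--Cantelli lemma gives the first claim. By the maximal ergodic theorem and \eqref{exp} with $v=x^{3/2}2^r$,
\[
\P(\sup_r\zeta_r>x)\le2x^{-3/2}+4\sum_{r\ge2}r^{-\sqrt x/4},
\]
which is integrable at infinity. \fin

\subsection{Local functions of a $\rho$-mixing sequence}

We keep the notation of the proof of Proposition \ref{test}. The first lemma uses the doubling argument of Ibragimov \cite{Ib}.

\begin{lemma}\label{moments}
There is an absolute constant $\kappa\in(0,1/4)$ such that the following holds if $\varrho\le\kappa$. Let $Y$ be $s$-local, with $s=2^{r_*}$, and fix $t$.

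(a) For powers of two $n\ge s$, with $k$ running over the powers of two in $[s,n]$,
\[
\Gamma_n\le C\sum_k(k/n)^{1/6}\sigma_k+C(s/n)^{1/6}\Gamma_s .
\]

(b) Let $r_*\le r'\le r''$, and assume that $\sum_{r_*\le r\le r''}\P(W_r>x)\le\kappa$. If $|g_r|\le1$ and $\sum_r\E|g_r|\le p\le8$, then
\[
\sum_{r'\le r\le r''}\E(|g_r|W_r)\le Cp^{3/4}\big(x+0.9^{\,r'-r_*}\Gamma_s\big).
\]
\end{lemma}

\noindent\textbf{Proof.} Let $\xi\ge0$ be a function of $(U^kY)_{1\le k\le n}$, and let $\xi'=U^{n+3s}\xi$. By mixing, $\E\xi^2\xi'^2\le(\E\xi^2)^2+\varrho\E\xi^4$. Also $(\xi+\xi')^4\le1.1(\xi^4+\xi'^4)+C\xi^2\xi'^2$. So, for small $\kappa$,
\begin{equation}\label{double}
\E(\xi+\xi')^4\le2.3\,\E\xi^4+C(\E\xi^2)^2 .
\end{equation}
Shifting the block $(n,2n]$ by $3s$ changes its sum, or its maximal sum, by at most $C\sqrt s\,\Gamma_s$ in $\LL^4$.

(a) Take $\xi=|S_{[1,n]}|$ and $x_n=\|\xi\|_4$. Then \eqref{double} gives
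\[
x_{2n}\le2^{1/3}x_n+C\sqrt n\,\sigma_n+C\sqrt s\,\Gamma_s .
\]
Also $z_n=\|\max_{k\le n}|S_{[1,k]}|\|_4$ satisfies $z_{2n}\le2^{1/4}z_n+x_n$, and $\sqrt n\,\Gamma_n\le2z_n$. Iterating the two recursions proves (a).

(b) Take $\xi=(W_r-x)_+$, with $n=2^r$. Then $(\E\xi^2)^2\le\kappa\E\xi^4$, so the right side of \eqref{double} is at most $2.4\,\E\xi^4$. Thus $\|(\xi+\xi')/\sqrt2\|_4\le0.9\|\xi\|_4$. With $\psi_r=\|(W_r-2x)_+\|_4$ we get
\[
\psi_{r+1}\le0.9\big(\psi_r+x\,\P(W_r>x)^{1/4}\big)+C2^{-(r-r_*)/2}\Gamma_s,\qquad\psi_{r_*}\le\Gamma_s .
\]
By Young's inequality, $(\sum_{r'\le r\le r''}\psi_r^4)^{1/4}\le Cx+C\,0.9^{\,r'-r_*}\Gamma_s$. By H\"older's inequality, the sum in (b) is at most $2xp+p^{3/4}(\sum_{r'\le r\le r''}\psi_r^4)^{1/4}$. \fin

\begin{lemma}\label{filter}
Let $\phi$ be a trigonometric polynomial of degree at most $L$, where $L\ge2$, with $|\phi|\le1$. For $Y\in H$ and $n\ge L$, put
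\[
e_n(t)=n^{-1/2}\Big\|\max_{J\subset[1,n]}\big|S_J(\phi(U)Y,t)-\phi(t)S_J(Y,t)\big|\Big\|_4 .
\]
Then $\|e_n\|_{\LL^2(\lambda)}\le C(L/n)^{1/4}(\log L)\,\|\Gamma_L(Y,\cdot)\|_{\LL^2(\lambda)}$.
\end{lemma}

\noindent\textbf{Proof.} Let $\psi_t(u)=(\phi(u)-\phi(t))/(1-e^{i(u-t)})$. This is a trigonometric polynomial of degree at most $L$. By Bernstein's inequality, $|\psi_t(u)|\le C\min(L,|t-u|^{-1})$. For $J=(a,b]$, summing a geometric series shows that the difference in the statement equals $(e^{ibt}U^b-e^{iat}U^a)\psi_t(U)Y$. Moreover
\[
\psi_t(U)Y=\int\psi_t(u)S_{[-L,L]}(Y,u)\,d\lambda(u).
\]
Cutting into blocks of length $L$ gives
\[
\Big\|\max_{0\le a\le n}|S_{[a-L,a+L]}(Y,u)|\Big\|_4\le C(n/L)^{1/4}\sqrt L\,\Gamma_L(Y,u).
\]
The lemma follows from the inequalities of Minkowski and Young. \fin

\begin{lemma}\label{gauss}
Let $Y$ be $(j,150)$-local. There is $Z\in H$ with $\|Z\|_2\le\varrho\|Y\|_2$ such that
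\[
|\ell(Y-Z)|\le C(\|Y\|_2+j^{-10})\mu^{1/2}
\]
for every test family of mass $\mu$ whose scales satisfy $r\ge r_{j+150}$.
\end{lemma}

\noindent\textbf{Proof.} Let $s=n_{j+150}=2^{r_*}$ and $Z=s^{-1}\sum_{h=2s}^{3s-1}\E_{-h}Y$. By mixing, $\|Z\|_2\le\varrho\|Y\|_2$. For $0\le c<s$, let $B_l=[c+ls,c+(l+1)s)$ and $\E^{(l)}=\E_{c+(l-2)s}$. Then
\[
S_J(Y-Z,t)=\frac1s\sum_{c=0}^{s-1}\sum_l(I-\E^{(l)})S_{B_l\cap J}(Y,t).
\]
Fix $t$, $c$ and $n=2^r\ge s$, and write $\sigma=\sigma_s(Y,t)$ and $\Gamma=\Gamma_s(Y,t)$. An interval $J\subset[1,n]$ cuts at most two blocks. The maximum of their contributions has $\LL^4$ norm at most $C(n/s)^{1/4}\sqrt s\,\Gamma$.

Consider now the blocks contained in $[1,n]$. In each residue class of $l$ modulo $4$, the variables $(I-\E^{(l)})S_{B_l}$ are martingale differences. Let $M^*$ be the maximal function of one such martingale, and let $V$ be as in Lemma \ref{mart}. By the inequalities of Doob and Burkholder, $\|M^*\|_4\le C\sqrt n\,\Gamma$. Moreover
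\[
V\le V'=\sum_l\big(2|S_{B_l}|^2+3\E^{(l)}|S_{B_l}|^2\big),\qquad\E V'\le5n\sigma^2 .
\]
Doubling the number of terms multiplies the standard deviation of $\sum_l|S_{B_l}|^2$ by at most $\sqrt{2(1+\varrho)}\le2^{3/4}$. Also, $\sum_l(I-\E^{(l)})|S_{B_l}|^2$ is a martingale. Hence $\|V'-\E V'\|_2\le Cn(s/n)^{1/4}\Gamma^2$. With $v=5n(\sigma^2+r^{-400}\Gamma^2)$, Chebyshev's inequality gives $\P(V>v)\le Cr^{800}(s/n)^{1/2}$.

Use \eqref{exp} on $\{V\le v\}$ and H\"older's inequality on the complement, then average over $c$. For a large absolute constant $C$, this gives
\[
\big\|(W_r(Y-Z,t)-C\sigma)_+\big\|_2\le C\Gamma\big(r^{-200}+r^{200}(s/2^r)^{1/8}\big).
\]
If $C_1$ is large, the $\ell^2$ norm of the right side over $r\ge r_*+C_1\log j$ is at most $Cj^{-160}\Gamma$. So these scales contribute to $|\ell(Y-Z)|$ at most
\[
C\int(\sigma+j^{-160}\Gamma)\Big(\sum_rp_r\Big)^{1/2}d\lambda\le C(\|Y\|_2+j^{-10})\mu^{1/2}.
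\]
By \eqref{CHW} and the Cauchy--Schwarz inequality, the remaining $O(\log j)$ scales contribute at most $C\|Y\|_2\mu^{1/2}$. \fin

\end{document}
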